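\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tt}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\DD}{\mathcal{D}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]

\title[The rate of escape of resonances]{The sharp rate of escape of resonances for highly oscillatory potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $d$ be odd and $V_\e(x)=W(x,x/\e)$, where $W$ is periodic with mean zero in its second variable and is supported, in its first variable, in a set of diameter $D$. Drouot proved that the resonances of $V_\e$ lie below a line $\Im\lambda=-A|\ln\e|$, apart from one near $0$ when $d=1$. We find the best value of $A$. For every smooth real $W\neq0$, the width of the resonance-free strip is asymptotically between $|\ln\e|/D$ and $2|\ln\e|/D$. The first value is the generic one, and all values in between occur in every odd dimension. For $d=1$ we compute the asymptotic width for every such $W$. For $d\geq3$ we show that the width may oscillate between the two extremes as $\e\to0$.
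\end{abstract}

\maketitle

\section{Introduction}

Let $d$ be odd and let $V$ be a bounded, compactly supported function on $\R^d$. The resolvent $R_V(\lambda)=(-\Delta+V-\lambda^2)^{-1}:L^2_{\rm comp}\to H^2_{\rm loc}$ continues meromorphically from $\Im\lambda\gg1$ to the complex plane \cite{DZ}. Its poles are the resonances of $V$. We study the \emph{gap}
\[
\gamma(V)=\inf\{-\Im\lambda:\ \lambda\text{ is a resonance of }V\},
\]
where resonances with $|\lambda|<1$ are discarded when $d=1$. The gap governs the local decay of scattered waves.

Let $X\subset\R^d$ be a compact set of diameter $D>0$, and $\Tt^d=\R^d/(2\pi\Z)^d$. We consider
\[
V_\e(x)=W\Big(x,\frac x\e\Big),\qquad W(x,y)=\sum_{k\in\Z^d\setminus\{0\}}W_k(x)e^{ik\cdot y},
\]
with $W$ bounded and supported in $X\times\Tt^d$. Drouot \cite[Theorem 1]{Dr1} proved that $\gamma(V_\e)\geq A|\ln\e|-C$ for some $A>0$, under the assumption
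\begin{equation}\label{eq:hyp}
\sum_{k}\frac{|W_k|_{H^\theta}}{|k|^\theta}<\infty\ \ (d=1),\qquad\quad
\sum_{k}\frac{|W_k|_\infty+|\nabla W_k|_\infty}{|k|}<\infty\ \ (d\geq3).
\end{equation}
Here $0<\theta\leq1$, and we set $\theta=1$ when $d\geq3$. If $X$ lies in an open ball of radius $L$, his proof gives $A=\theta/(4L)$. He showed that the logarithm cannot be improved for one discontinuous potential on the line. In this paper we determine the possible values of
\[
A_-(W)=\liminf_{\e\to0}\frac{\gamma(V_\e)}{|\ln\e|},\qquad A_+(W)=\limsup_{\e\to0}\frac{\gamma(V_\e)}{|\ln\e|}.
\]

\subsection{Main results}

The first result needs no periodic structure. Define $|V|_*=|V|_{H^{-1}}$ if $d=1$, and
\[
|V|_*=\inf\{|F_0|_\infty+|F|_\infty:\ V=F_0+\dv F\}\quad\text{if }d\geq3.
\]

\begin{thm}\label{thm:1}
There is $C=C(d,D)$ such that every resonance $\lambda$ of a bounded complex potential $V$ supported in $X$ satisfies
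\[
C|V|_*\,e^{D(\Im\lambda)_-}\geq\begin{cases}\min(1,|\lambda|)&\text{if }d=1,\\ 1&\text{if }d\geq3.\end{cases}
\]
In particular, if \eqref{eq:hyp} holds then $\gamma(V_\e)\geq\frac\theta D|\ln\e|-O(1)$ as $\e\to0$.
\end{thm}

Since $D<2L$, this more than doubles the constant of \cite{Dr1}. From now on $W$ belongs to the Fr\'echet space $\WW(X)$ of smooth \emph{real} functions supported in $X\times\Tt^d$ with mean zero in $y$. Theorem \ref{thm:1} then holds with $\theta=1$. We say that $W$ \emph{fills} $X$ if $X$ is the closure of $\bigcup_k\{W_k\neq0\}$. Every $W\neq0$ fills exactly one set.

The next theorem shows that the logarithmic rate is exact for every $W\neq0$, in every odd dimension.

\begin{thm}\label{thm:2}
If $W\in\WW(X)$ fills $X$, then for small $\e$ the potential $V_\e$ has a purely imaginary resonance $\lambda_\e$, with $\lambda_\e\sim-2i|\ln\e|/D$. Consequently
\begin{equation}\label{eq:main}
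\frac1D\leq A_-(W)\leq A_+(W)\leq\frac2D.
\end{equation}
\end{thm}

The assumption that $W$ is real cannot be dropped. For instance, by \cite{Ch} the potentials $(x_2+ix_3)\chi_1(x_2^2+x_3^2)\chi_2(x_1)\cos(x_1/\e)$ on $\R^3$ have no resonances.

The constant of Theorem \ref{thm:1} is optimal, and it is typically attained.

\begin{thm}\label{thm:3}
If $X$ is the closure of an open set, then $A_-(W)=A_+(W)=1/D$ for all $W$ in a dense $G_\delta$ subset of $\WW(X)$. The same equalities hold for $W=\chi(x)w(y)\in\WW(X)$ whenever $w\neq0$, $\chi\geq0$ and $\{\chi>0\}$ is a ball of diameter $D$.
\end{thm}

A \emph{chord} of a set is a segment with both endpoints in that set. It is \emph{axial} if it is parallel to $e_1=(1,0,\dots,0)$.

\begin{thm}\label{thm:4}
Assume that $W\in\WW(X)$ fills $X$. Then
\[
A_-(W)=A_+(W)=\min\Big(\frac1\ell,\frac2D\Big)
\]
in each of the following cases:
\begin{enumerate}
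\item[$(i)$] $d=1$, $W$ is arbitrary, and $\ell=\sup_k\operatorname{diam}\supp W_k$;
\item[$(ii)$] $W=\chi(x)\cos y_1$ with $\chi\geq0$ and $\{\chi>0\}$ convex, and $\ell$ is the maximal length of an axial chord of $X$.
\end{enumerate}
\end{thm}

Hence every number in $[1/D,2/D]$ is the rate of some $W$, in every odd dimension. For $d\geq3$ take $X$ to be an ellipsoid. For $d=1$ take $\chi_1(x)\cos y+\chi_2(x)\cos2y$, where the $\chi_j$ have supports $[0,\ell]$ and $[D-\ell,D]$.

One would like to extend Theorem \ref{thm:4}$(i)$ to all dimensions. This is impossible, because the limit need not exist.

\begin{thm}\label{thm:5}
Let $d\geq3$ and let $X$ be a closed ball. There is $W\in\WW(X)$ filling $X$ with $A_-(W)=1/D$ and $A_+(W)=2/D$.
\end{thm}

Thus \eqref{eq:main} is optimal even for a single $W$. The resonances of Theorems \ref{thm:3} and \ref{thm:4} come from the following criterion. For $k\neq0$, $\omega=k/|k|$ and $x'\in k^\perp$, set
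\[
c_{k,x'}(r)=\int_\R W_k(x'+u\omega)\,W_{-k}(x'+(u+r)\omega)\,du,\qquad
B_{n,\mu}=\sum_{|k|=2\mu}\int_{k^\perp}c_{k,x'}^{*n}\,dx'.
\]
Here $c^{*n}$ is the $n$-th convolution power in $r$. There is no integral in $x'$ when $d=1$.

\begin{thm}\label{thm:6}
Let $W\in\WW(X)$, $\mu>0$ and $D/2<\ell\leq D$. Assume that either
\begin{enumerate}
\item[$(a)$] $\ell=D$, or
\item[$(b)$] $W$ depends on $y$ only through $y_1$, $2\mu$ is an integer, and the axial chords of $\supp W_{2\mu e_1}$ have length at most $\ell$.
\end{enumerate}
If $B_{n,\mu}(r)\neq0$ for some $r>(n-1)\ell+D/2$, then
\[
A_+(W)\leq\frac{2n+4d+6}{(2n-1)\ell},
\]
provided that the right-hand side is at most $2/D$.
\end{thm}

The two constants have a heuristic explanation. A wave of frequency $|k|/(2\e)$ undergoes Bragg reflection by the mode $W_k$, with a coefficient of size $\e$. Bouncing along a chord of length $\ell$ leads to the balance $\e e^{\ell|\Im\lambda|}\approx1$. A wave of low frequency sees only the effective potential $-\e^2\sum|W_k|^2/|k|^2$ of \cite{DVW,Dr1}, and the balance becomes $\e^2e^{D|\Im\lambda|}\approx1$.

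Our existence results use the smoothness of $W$. We do not know whether they persist under \eqref{eq:hyp} alone, nor whether $\theta/D$ is optimal when $\theta<1$.

\subsection{Relation with existing work}

The closest work is \cite{Dr1}. From it we take the use of the Lippmann--Schwinger equation and of modified determinants, and the splitting of traces into constructive and destructive terms. Its expansions, like those of \cite{DVW} for $d=1$, concern bounded $\lambda$. The resonances found here have $|\lambda|$ of size $|\ln\e|$ or larger. A random analogue of Drouot's strip, again with an unspecified constant, is proved in \cite{Dr2}. Measuring microstructure in a weak norm is an idea of Golowich--Weinstein \cite{GoW}.

Logarithmic regions governed by the length of a weakly trapped ray are known for singular scatterers. See Galkowski--Smith \cite{GS} for delta potentials, where the diameter appears, Hillairet--Wunsch \cite{HW} for cones, Gannot--Wunsch \cite{GaW} for conormal potentials, and Cunningham \cite{Cu} for jumps. Rouleux \cite{Ro} constructed a semiclassical potential on the line whose rapid oscillations reflect waves and create a string of resonances.

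The idea of deducing resonances from traces at long times, with a sharp constant, is found in Sj\"ostrand--Zworski \cite{SZ} and Galkowski \cite{Ga}. We use a version of it in which the potential depends on the frequency. The proof of Theorem \ref{thm:2} is in the spirit of Lax--Phillips \cite{LP} and Vasy \cite{Va}, who found imaginary resonances for potentials of one sign. Here $V_\e$ changes sign, and it is the second-order term that has a sign. Creating resonances by tiny perturbations, as we do for Theorem \ref{thm:5}, is a theme of Sj\"ostrand \cite{Sj}.

\subsection{Plan of the paper}

In \S\ref{sec:2} we prove Theorems \ref{thm:1} and \ref{thm:2}, and we obtain a wider strip when $W$ oscillates in one direction only. In \S\ref{sec:3} we deduce Theorems \ref{thm:3} and \ref{thm:4} from Theorem \ref{thm:6}, which is proved in \S\ref{sec:4}. Theorem \ref{thm:5} is proved in \S\ref{sec:5}.

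\subsection{Notation}

\begin{itemize}
\item $x_-=\max(0,-x)$, $\lr x=(1+|x|^2)^{1/2}$ and $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)dx$.
\item $|\cdot|_p$ is the $L^p$ norm, and $\|\cdot\|$ is the operator norm on $L^2$.
\item $O(\e^\infty)$ means $O(\e^N)$ for every $N$. The parameter $\e$ is always small.
\item $\rho\in C_0^\infty(\R^d,\R)$ equals $1$ near $X$, and its support has diameter less than $2D$. We write $K_V=\rho R_0(\lambda)V$.
\item We often write $V$ for $V_\e$.
\end{itemize}

\section{Resonance-free strips and an imaginary resonance}\label{sec:2}

\subsection{Preliminaries}

We use two standard facts \cite[Theorems 2.1, 3.1 and 3.4]{DZ}:
\begin{gather}
\|\rho R_0(\lambda)\rho\|_{L^2\to H^j}\leq C|\lambda|^{j-1}e^{2D(\Im\lambda)_-},\qquad j=0,1,\quad|\lambda|\geq1,\label{eq:R0}\\
R_0(\lambda,x,y)-R_0(-\lambda,x,y)=\frac i2\frac{\lambda^{d-2}}{(2\pi)^{d-1}}\int_{\mathbb S^{d-1}}e^{i\lambda\omega\cdot(x-y)}d\omega.\label{eq:stone}
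\end{gather}
A number $\lambda$, nonzero if $d=1$, is a resonance if and only if $\Id+K_V$ is not injective \cite[\S2.1]{Dr1}. We may replace $\rho R_0$ by other operators.

\begin{lem}\label{lem:LS}
Let $G$ be bounded on $L^2$, with $VGV=VR_0(\lambda)V$. Then $\lambda$ is a resonance if and only if $u=-GVu$ for some $0\neq u\in L^2$.
\end{lem}

\begin{proof}
The map $u\mapsto Vu$ identifies the kernel of $\Id+GV$ with $\{f\in VL^2:f=-VR_0(\lambda)f\}$. This space does not depend on $G$.
\end{proof}

By the strong Huygens principle, $V\cos(t|\nabla|)V=0$ for $t>D$. The same holds for $\sin(t|\nabla|)/|\nabla|$ if $d\geq3$. So in Lemma \ref{lem:LS} we can take $G=g(|\nabla|)$, with either
\begin{align}
g(r)&=\int_0^De^{i\lambda t}\,\frac{\sin tr}r\,dt&&(d\geq3),\quad\text{or}\label{eq:gsin}\\
g(r)&=\frac i\lambda\int_0^\infty e^{i\lambda t}\vartheta(t)\cos(tr)\,dt&&(\lambda\neq0).\label{eq:gcos}
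\end{align}
Here $\vartheta$ is smooth, compactly supported and equal to $1$ on $[0,D]$. Indeed $VGV=VR_0V$ holds for $\Im\lambda>0$ by the spectral theorem, and then everywhere by analyticity.

\subsection{Proof of Theorem \ref{thm:1}}

Let $\lambda$ be a resonance and $E=e^{D(\Im\lambda)_-}$. The point is to work in a norm for which the factor $E$ is lost only once.

Let $d\geq3$ and take $g$ from \eqref{eq:gsin}. Clearly $(1+r)|g|\leq CE$. Integrating by parts in the two possible ways gives $|\lambda g|\leq CE$ and $r^2|g|\leq C\lr\lambda E$. With the norm $|u|_\lambda=\lr\lambda|u|_2+|\nabla u|_2$, these bounds yield
\[
|Gf|_\lambda\leq CE|f|_2,\qquad|G\dv f|_\lambda\leq CE\lr\lambda|f|_2.
\]
Let $u=-GVu\neq0$, so that $u\in H^2$. If $V=F_0+\dv F$, then $Vu=F_0u-F\cdot\nabla u+\dv(Fu)$. Therefore $|u|_\lambda\leq CE(|F_0|_\infty+|F|_\infty)|u|_\lambda$, which is the claim.

Let $d=1$ and $\lambda\neq0$. Let $I\supset X$ be an interval of length $D$, and take $u\neq0$ with $u=-R_0(\lambda)Vu$ on $I$. The kernel of $R_0$ is $ie^{i\lambda|x-y|}/(2\lambda)$. We now set $|u|_\lambda=\lr\lambda|u|_{L^\infty(I)}+|u'|_{L^2(I)}$. For $\varphi\in H^1(I)$,
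\[
\Big|\int Vu\varphi\Big|\leq C|V|_*|u\varphi|_{H^1(I)}\leq C|V|_*|u|_\lambda\big(|\varphi|_{L^\infty(I)}+\lr\lambda^{-1}|\varphi'|_{L^2(I)}\big).
\]
The last bracket is at most $CE/|\lambda|$ for $\varphi=R_0(\lambda,x,\cdot)$ with $x\in I$. It is at most $CE|f|_2$ for $\varphi=\int_I\partial_xR_0(\lambda,x,\cdot)f(x)dx$. The first choice bounds $u(x)$, and the second bounds $u'$ by duality. We obtain $|u|_\lambda\leq C|V|_*E\lr\lambda|\lambda|^{-1}|u|_\lambda$, as required.

It remains to check that \eqref{eq:hyp} implies $|V_\e|_*=O(\e^\theta)$. For $d=1$, sum the bounds $|W_ke^{ikx/\e}|_{H^{-1}}\leq C(\e/|k|)^\theta|W_k|_{H^\theta}$, which follow from Peetre's inequality. For $d\geq3$, sum the identities
\begin{equation}\label{eq:div}
W_ke^{ik\cdot x/\e}=\e\dv\Big(\frac{kW_k}{i|k|^2}e^{ik\cdot x/\e}\Big)-\e\,\frac{k\cdot\nabla W_k}{i|k|^2}e^{ik\cdot x/\e}.
\end{equation}
\qed

\subsection{Proof of Theorem \ref{thm:2}}

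Fix $0<\eta<1/D$, set $s_\pm=(2/D\pm\eta)|\ln\e|$, and let $s\in[s_-,s_+]$. It suffices to find such an $s$ for which $-is$ is a resonance. We divide the proof into three steps.

1. \emph{Reduction to a self-adjoint problem.} By \eqref{eq:stone}, the operator $Q=\rho(R_0(-is)-R_0(is))\rho$ has kernel $\kappa\rho(x)q_s(x-y)\rho(y)$, where
\[
\kappa=(-1)^{(d-3)/2},\qquad q_s(x)=\frac{s^{d-2}}{2(2\pi)^{d-1}}\int_{\mathbb S^{d-1}}e^{s\omega\cdot x}d\omega>0.
\]
Thus $Q$ is self-adjoint. Every derivative of its kernel is $O(\e^{-C})$, with the same exponent $C$. Integration by parts then gives $\|QVQ\|=O(\e^\infty)$, and so $\|(QV)^2\|=O(\e^\infty)$. It follows that $\Id+QV$ has an inverse of norm $O(\e^{-C})$, and that
\[
\tilde Q=(\Id+QV)^{-1}Q=Q(\Id+VQ)^{-1}=Q+O(\e^\infty)
\]
is self-adjoint and compact. Consider
\[
P_s=-\Delta+V+s^2-V\tilde QV.
\]
Its essential spectrum is $[s^2,\infty)$, and the bottom of its spectrum is continuous in $s$.

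Suppose that $P_sv=0$ with $v\neq0$. Put $w=-\tilde QVv$ and $u=v+w$. Then $w=-QVu$ and $(-\Delta+s^2)v=-Vu$. Hence $u\neq0$ and $u=-(R_0(is)+Q)Vu$. By Lemma \ref{lem:LS}, $-is$ is a resonance. So it is enough to show that $P_{s_-}$ is positive and that $P_{s_+}$ is not.

2. \emph{Positivity at $s=s_-$.} Let $H(\omega)=\max_{x\in X}\omega\cdot x$. The identity \eqref{eq:div} gives
\[
\Big|\int e^{s\omega\cdot x}Vv\Big|\leq C\e s\,e^{sH(\omega)}|v|_{H^1}.
\]
Since $H(\omega)+H(-\omega)\leq D$, we get
\[
|\lr{QVv,Vv}|\leq C\e^2s^de^{sD}|v|_{H^1}^2=o(1)|v|_{H^1}^2.
\]
As $V$ is bounded and $s\to\infty$, we have $P_{s_-}\geq1$.

3. \emph{A negative direction at $s=s_+$.} Fix $\delta>0$ with $5\delta<D$ and $(2/D+\eta)(D-3\delta)>2$. As $W$ fills $X$, there are points $a,b$ and modes $k,k'$ with $|a-b|>D-\delta$, $W_k(a)\neq0$ and $W_{k'}(b)\neq0$. Let $\chi_a,\chi_b\geq0$ be smooth functions, positive at $a$ and $b$ respectively, and supported within distance $\delta$ of these points. Set
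\[
v=\chi_a\overline{W_k}\,e^{-ik\cdot x/\e}+\kappa\chi_b\overline{W_{k'}}\,e^{-ik'\cdot x/\e},\qquad f=\chi_a|W_k|^2+\kappa\chi_b|W_{k'}|^2.
\]
The function $Vv-f$ contains only oscillating modes, so $Q(Vv-f)=O(\e^\infty)$. The two cross terms in $\lr{Qf,f}$ are positive. Since $cs^{-1}e^{s|x|}\leq q_s(x)\leq Cs^de^{s|x|}$ for $|x|\leq D$, we obtain
\[
\lr{\tilde QVv,Vv}=\lr{Qf,f}+O(\e^\infty)\geq cs^{-1}e^{s(D-3\delta)}-Cs^de^{2\delta s}\gg\e^{-2}.
\]
The other terms of $\lr{P_sv,v}$ are $O(\e^{-2})$. Hence $\lr{P_{s_+}v,v}<0$. \qed

\subsection{Layered potentials}

We call $W\in\WW(X)$ \emph{layered} if $d=1$, or if $d\geq3$ and $W$ involves only finitely many modes $k$, all parallel to $e_1$. We then write $W_k$, $k\in\Z$, for $W_{ke_1}$. Let $\ell(W)$ be the supremum over $k$ of the lengths of the axial chords of $\supp W_k$.

\begin{lem}\label{lem:layer}
If $W\in\WW(X)$ is layered, then $A_-(W)\geq\min(1/\ell(W),2/D)$.
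\end{lem}

\begin{proof}
Fix $0<A<A'<\min(1/\ell(W),2/D)$, and $D'>D$ with $AD'<2$. Suppose that $\lambda=\nu-is$ is a resonance with $|\lambda|\geq1$ and $s\leq A|\ln\e|$. By Theorem \ref{thm:1} we have $s>0$. Since $V$ is real, we may assume that $\nu\geq0$.

Take $g$ from \eqref{eq:gcos}, with $\vartheta=0$ on $[D',\infty)$, and let $u=-GVu$ with $|u|_2=1$. From $\|G\|\leq C\e^{-AD'}/|\lambda|$ we get $\|G\|\leq\e^{-2}$ and $|\lambda|\leq\e^{-2}$. Fix $c=1/100$. Repeated integration by parts gives
\[
\int_0^\infty e^{izt}\vartheta(t)\,dt=\frac iz+O(\e^{-2}|z|^{-N}),\qquad\Im z=-s.
\]
Therefore
\begin{equation}\label{eq:off}
|r-\nu|\geq\frac c{2\e}\quad\Longrightarrow\quad g(r)=\frac1{r^2-\lambda^2}+O(\e^\infty)=O(\e^2).
\end{equation}
We reach a contradiction in five steps.

1. \emph{Low frequencies.} Assume that $\nu\leq1/(4\e)$, and let $\Pi$ be the projection onto $|\xi|\leq1/(3\e)$. Then $\|\Pi V\Pi\|=O(\e^\infty)$, and $|(1-\Pi)u|_2=O(\e^2)$ by \eqref{eq:off}. Hence $|\Pi u|_2\leq C\e^2\|G\|=o(1)$, which is absurd. From now on $1/(4\e)\leq\nu\leq\e^{-2}$.

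2. \emph{Reduction to plane waves.} For fixed $\lambda$ we have $g=O(r^{-2})$, so $u$ lies in every Sobolev space. Multiplication by $V$ is bounded, uniformly in $\e$, for the norms $|\lr{\e^3\xi}^l\hat u|_2$. Applying \eqref{eq:off} for $|\xi|\geq\e^{-3}$, we find
\[
|\lr{\e^3\xi}^l\hat u|_2\leq C_l+C_l\e^2|\lr{\e^3\xi}^l\hat u|_2.
\]
So the part of $u$ with frequencies $|\xi|\geq\e^{-4}$ is $O(\e^\infty)$ in $L^2$. Since $u=\pm G(VG)^nVu$, for each fixed $n$ we have
\begin{equation}\label{eq:plane}
1\leq C\e^{-2-2d}\sup_\xi\big|(VG)^nVe^{ix\cdot\xi}\big|_2+O(\e^\infty).
\end{equation}

3. \emph{Expansion of one factor.} Call $\xi$ \emph{resonant} if $||\xi|-\nu|\leq c/\e$, and write $\omega=\xi/|\xi|$. We claim that for every $N$ there is $N'$ such that, uniformly in $\xi$, $\beta$ and $\lambda$,
\begin{equation}\label{eq:step}
g(|\xi+\beta|)=\e^2p(\beta)+\e\int_0^{D'}e^{st}e^{-it\omega\cdot\beta}p_t(\beta)\,dt+O(\e^N\lr\beta^{N'}).
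\end{equation}
Here $p$ and $p_t$ are polynomials of bounded degree with bounded coefficients, and $p_t=0$ unless $\xi$ is resonant.

For $|\beta|\geq c/(2\e)$ all terms can be absorbed in the remainder, so let $|\beta|\leq c/(2\e)$. If $\xi$ is not resonant, use \eqref{eq:off} and take the Taylor expansion of $(|\xi+\beta|^2-\lambda^2)^{-1}$ in $\beta$. Its derivatives of order $l$ are $O(\e^{2+l})$.

If $\xi$ is resonant, then $|\xi|\geq1/(5\e)$. Split the cosine in \eqref{eq:gcos} into two exponentials. The term with $e^{itr}$ equals $-(2\lambda(\lambda+r))^{-1}+O(\e^\infty)$, and is expanded as before. In the term with $e^{-itr}$, write
\[
|\xi+\beta|=|\xi|+\omega\cdot\beta+|\xi|\,\phi(\beta/|\xi|),
\]
where $\phi$ is smooth near $0$ and vanishes there to second order. Expanding $\exp(-it|\xi|\phi(\beta/|\xi|))$ in powers of $1/|\xi|$ proves \eqref{eq:step}.

4. \emph{Broken rays.} Expand the $n+1$ copies of $V$ in \eqref{eq:plane} into modes $k_0,\dots,k_n$. The $j$-th copy of $G$ then acts on an amplitude as the Fourier multiplier $\beta\mapsto g(|\xi_j+\beta|)$, where
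\[
\xi_j=\xi+(k_0+\dots+k_{j-1})e_1/\e,\qquad1\leq j\leq n.
\]
Insert \eqref{eq:step}. All Sobolev norms of $W_k$ decay rapidly in $k$, so the remainders contribute $O(\e^{N-2n})$ in total.

The other terms are indexed by the modes and by the set $J$ of steps at which $\e^2p$ is chosen. They are integrated over times $t_j\in[0,D']$, $j\notin J$. We put $t_j=0$ for $j\in J$. Each integrand is a function with $L^2$ norm at most
\begin{equation}\label{eq:cost}
C_{n,N}\,\e^{n+|J|}\,e^{s\sum t_j}\prod_j\lr{k_j}^{-2}.
\end{equation}
Differential operators do not enlarge supports, and $e^{-it\omega\cdot\beta}$ acts as a translation by $t\omega$. So this function vanishes unless the following two conditions hold. First, $\xi_j$ is resonant for all $j\notin J$. Second, there are points $x_j\in\supp W_{k_j}$ with $x_j=x_{j-1}+t_j\xi_j/|\xi_j|$ for $j\notin J$, and $x_j=x_{j-1}$ for $j\in J$.

5. \emph{Length of the rays.} We show that such rays satisfy
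\begin{equation}\label{eq:length}
A'\sum t_j\leq n+|J|+C_1,
\end{equation}
with $C_1$ independent of $n$. Write $\xi'$ for the component of $\xi$ orthogonal to $e_1$. It is the same for all the $\xi_j$. By compactness there is $\eta\in(0,1/2)$ such that, for every $k$, the chords of $\supp W_k$ whose unit direction satisfies $|\omega'|\leq2\eta$ have length at most $1/A'$.

If $|\xi'|\geq\eta\nu$, the ray moves in the fixed direction $\xi'$ with speed at least $\eta/2$. Hence $\sum t_j\leq2D/\eta$.

If $|\xi'|<\eta\nu$, put $\nu_1=(\nu^2-|\xi'|^2)^{1/2}$. Each resonant $\xi_j$ satisfies $|\xi'|/|\xi_j|\leq2\eta$, and its first component is within $3c/\e$ of $\pm\nu_1$. Suppose that $j,j+1\notin J$. Then the nonzero integer $k_j$ is within $6c$ of $0$ or of $\pm2\e\nu_1$. So $k_j=\pm k$, where $k$ is the integer closest to $2\e\nu_1$.

Consequently, if $1<j<n$ and $j-1,j,j+1\notin J$, the $j$-th step is a chord of $\supp W_k=\supp W_{-k}$, and $t_j\leq1/A'$. There are at most $2|J|+2$ other steps outside $J$, and for them $t_j\leq D\leq2/A'$. Thus $A'\sum t_j\leq(n-|J|)+(2|J|+2)$, which proves \eqref{eq:length}.

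By \eqref{eq:cost} and \eqref{eq:length}, the supremum in \eqref{eq:plane} is $O(\e^{n(1-A/A')-C_1}+\e^{N-2n})$. Taking $n$ large and then $N$ large gives a contradiction.
\end{proof}

\section{Applications of Theorem \ref{thm:6}}\label{sec:3}

We start with an observation. Let $W=\chi(x)w(y)$ with $\chi\geq0$ and $w$ real. Then all the functions $c_{k,x'}$ are nonnegative. If $k$ is a mode of $w$, and $\{\chi>0\}$ has a chord of length $\ell_0$ parallel to $k$, then $c_{k,x'}(\ell_0)>0$ for $x'$ in a nonempty open subset of $k^\perp$. Therefore
\begin{equation}\label{eq:pos}
B_{n,|k|/2}(n\ell_0)>0\qquad\text{for all }n.
\end{equation}

\subsection{The generic rate}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Let $\mathcal U_n$ be the set of $W\in\WW(X)$ such that $B_{n,\mu}(r)\neq0$ for some $\mu$ and some $r>(n-\frac12)D$. This set is open.

Rational directions are dense, so the interior of $X$ has a chord of length $\ell_0>(1-\frac1{2n})D$ parallel to some $k\in\Z^d\setminus\{0\}$. Take $W^*=\chi(x)\cos(k\cdot y)\in\WW(X)$, with $\chi\geq0$ positive at both ends of this chord. For any $W$, the number $B_{n,|k|/2}(n\ell_0)$ associated with $W+zW^*$ is a polynomial in $z\in\R$. Its coefficient of degree $2n$ is nonzero by \eqref{eq:pos}. Hence $\mathcal U_n$ is dense.

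By Baire's theorem, $\bigcap_n\mathcal U_n$ is a dense $G_\delta$. On this set, Theorem \ref{thm:6}$(a)$ with $n\to\infty$ gives $A_+\leq1/D$, and Theorem \ref{thm:1} gives $A_-\geq1/D$. A ball has chords of length close to $D$ in every direction, so by \eqref{eq:pos} the products in the statement belong to every $\mathcal U_n$.
\end{proof}

\subsection{Exact rates}

\begin{proof}[Proof of Theorem \ref{thm:4}]
In both cases $W$ is layered and $\ell=\ell(W)$. By Lemma \ref{lem:layer} and Theorem \ref{thm:2}, it remains to prove that $A_+\leq1/\ell$ when $\ell>D/2$.

In case $(i)$, take $k>0$ such that $\ell_k=\operatorname{diam}\supp W_k>D/2$. Then $B_{n,k/2}=2c_k^{*n}$, where $c_k(r)=\int W_k(u)\overline{W_k(u+r)}du$. By the Titchmarsh convolution theorem, the maximum of the support of $c_k^{*n}$ is $n\ell_k$. This exceeds $(n-1)\ell_k+D/2$. Theorem \ref{thm:6}$(b)$ with $n\to\infty$ gives $A_+\leq1/\ell_k$, and we let $\ell_k$ approach $\ell$.

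In case $(ii)$, convexity shows that $\{\chi>0\}$ has axial chords of length arbitrarily close to $\ell$. By \eqref{eq:pos}, Theorem \ref{thm:6}$(b)$ applies with $\mu=1/2$ for all large $n$.
\end{proof}

\section{Proof of Theorem \ref{thm:6}}\label{sec:4}

We test the logarithm of a Fredholm determinant against a function concentrated at frequency $\mu/\e$ and at time about $2n\ell$. A wide gap forces the result to be very small. On the other hand, we compute the result by stationary phase. The first estimate loses a fixed power of $\e$, and this loss is harmless when $n$ is large.

\subsection{Preliminaries on determinants}

Let $V$ range over a bounded set of $L^\infty$ functions supported in $X$. By \eqref{eq:R0}, for $|\lambda|\geq1$ the operator $K_V$ lies in the Schatten class of exponent $d+1$, with norm $\|K_V\|_{d+1}\leq Ce^{2D(\Im\lambda)_-}$. The modified determinant $\DD_V(\lambda)=\det_{d+1}(\Id+K_V)$ is holomorphic, except at $0$ when $d=1$, and its zeros are the resonances. By \cite[Chapter 9]{Si},
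\begin{gather}
\ln|\DD_V|\leq C\|K_V\|_{d+1}^{d+1},\label{eq:det1}\\
\ln\DD_V=\sum_{m>d}\frac{(-1)^{m+1}}m\Tr K_V^m\qquad\text{if }\|K_V\|<1.\label{eq:det2}
\end{gather}

Fix $\mu>0$, $t_0>0$ and $\psi\in C_0^\infty((t_0,\infty))$. Put
\[
h=\e/\mu,\qquad\lambda(z)=h^{-1}(1+2hz)^{1/2}.
\]
On the line $\Im z=1$ we have $\Im\lambda>0$, $|\lambda|\geq1$ and $\|R_0(\lambda)\|\leq h/2$. There, \eqref{eq:det2} defines a uniformly bounded logarithm, and we set
\[
\TT(V)=\frac1{2\pi}\int_{\Im z=1}\hat\psi(z)\ln\DD_V(\lambda(z))\,dz.
\]

\begin{lem}\label{lem:upper}
If $0<A\leq2/D$ and $\gamma(V)\geq A|\ln\e|$, then $|\TT(V)|\leq C\e^{At_0-4d-5}$.
\end{lem}

\begin{proof}
Consider the discs of radius $A|\ln\e|$ centered at $x+i$, with $|x|\leq\e^{-1/2}$. On them $|\lambda(z)|\geq1$ and $\Im\lambda(z)=\Im z+o(1)$. So $\DD_V(\lambda(z))$ has no zeros there, and its logarithm extends to their union.

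By \eqref{eq:det1}, the real part of this logarithm is at most $C\e^{-4d-4}$. The Borel--Carath\'eodory inequality then bounds its modulus by $C\e^{-4d-5}$ on the concentric discs of radius $A|\ln\e|-1$.

For $\Im z\leq1$ we have $|\hat\psi(z)|\leq C_N\lr z^{-N}e^{t_0\Im z}$. Push the part $|\Re z|\leq\e^{-1/2}$ of the contour down to $\Im z=2-A|\ln\e|$. The vertical sides and the two tails contribute $O(\e^\infty)$, and the bottom side gives the stated bound.
\end{proof}

\subsection{Reduction to oscillatory integrals}

For $\tau\in\R_+^m$ and $\zeta\in(\R^d)^m$, write
\[
t=\sum_j\tau_j,\qquad\bar\zeta=\frac1t\sum_j\tau_j\zeta_j,\qquad Q_\tau(\zeta)=\sum_j\tau_j|\zeta_j-\bar\zeta|^2.
\]
Indices are understood modulo $m$.

\begin{lem}\label{lem:series}
Assume in addition that $|\hat V|_1+|\hat V|_\infty$ is bounded. Then
\[
\TT(V)=\sum_{m>d}\kappa_mh^{m-d/2}I_m,\qquad\kappa_m=\frac{(-1)^{m+1}}m\Big(\frac i2\Big)^m(2\pi i)^{-d/2},
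\]
where $|I_m|\leq C^m$ and, with $\zeta_m=0$,
\begin{equation}\label{eq:Im}
I_m=\int_{\R_+^m}\frac{\psi(t)}{t^{d/2}}\int e^{it/2h-ihQ_\tau(\zeta)/2}\prod_{j=1}^m\hat V(\zeta_j-\zeta_{j-1})\,\frac{d\zeta_1\cdots d\zeta_{m-1}}{(2\pi)^{(m-1)d}}\,d\tau.
\end{equation}
\end{lem}

\begin{proof}
For $\Im z=1$ and $m>d$ we have the absolutely convergent formulas
\begin{gather*}
\Tr K_V^m=\int\prod_{j=1}^m\frac{\hat V(\xi_j-\xi_{j-1})}{|\xi_j|^2-\lambda^2}\,\frac{d\xi_j}{(2\pi)^d},\\
\frac1{|\xi_j|^2-\lambda^2}=\frac{ih}2\int_0^\infty e^{i\tau_j(z+1/2h-h|\xi_j|^2/2)}d\tau_j.
\end{gather*}
Put $\xi_j=\xi+\zeta_j$, so that $\sum\tau_j|\xi_j|^2=t|\xi+\bar\zeta|^2+Q_\tau(\zeta)$. The integral in $\xi$ is Gaussian, and equals $(2\pi/(iht))^{d/2}$. To justify the exchange of integrals, insert $e^{-\delta|\xi|^2}$ and let $\delta\to0$. Dominated convergence applies because $t^{-d/2}e^{-t}$ is integrable on $\R_+^m$.

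Integration against $\hat\psi(z)/2\pi$ replaces $e^{itz}$ by $\psi(t)$, and \eqref{eq:det2} gives the series. The inner integral in \eqref{eq:Im} is bounded by $|\hat V|_\infty|\hat V|_1^{m-1}$, so $|I_m|\leq C^m$.
\end{proof}

Now let $V=V_\e$ and fix $m$. Then $I_m$ is the sum of the terms $I[k_1,\dots,k_m]$ obtained by replacing the $j$-th copy of $V$ with $W_{k_j}e^{ik_j\cdot x/\e}$. As in \cite{Dr1}, the sequence $(k_j)$ is called \emph{constructive} if $\sum k_j=0$, and \emph{destructive} otherwise. For any sequence,
\[
|I[k_1,\dots,k_m]|\leq C\,\big(|\hat W_{k_1}|*\dots*|\hat W_{k_m}|\big)\Big(-\sum k_j/\e\Big).
\]
So the destructive sequences contribute $O(h^\infty)$ in total.

For a constructive sequence, define
\[
\sigma_j=(k_1+\dots+k_j)/\mu,\qquad v_j=\sigma_j-\bar\sigma,\qquad\Phi(\tau)=\tfrac12\big(t-Q_\tau(\sigma)\big).
\]
These satisfy
\begin{equation}\label{eq:vj}
\sum_j\tau_jv_j=0,\qquad k_j=\mu(v_j-v_{j-1}),\qquad\partial_{\tau_j}\Phi=\tfrac12(1-|v_j|^2).
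\end{equation}
Substitute $\zeta_j=\sigma_j/h+\beta_j$ in \eqref{eq:Im}. We have
\[
\tfrac h2Q_\tau(\zeta)=\tfrac1{2h}Q_\tau(\sigma)+\sum\tau_jv_j\cdot\beta_j+\tfrac h2Q_\tau(\beta).
\]
Expanding $e^{-ihQ_\tau(\beta)/2}$ in powers of $h$ gives
\begin{equation}\label{eq:word}
I[k_1,\dots,k_m]=\sum_{l<N}h^l\int_{\R_+^m}e^{i\Phi/h}\,\psi(t)t^{-d/2}a_l(\tau)\,d\tau+O\Big(h^N\prod\lr{k_j}^{-N}\Big).
\end{equation}
To describe the amplitudes, let $x_1=0$ and $x_{j+1}=x_j+\tau_jv_j$. By \eqref{eq:vj} this is a closed polygon, and $\sum\tau_jv_j\cdot\beta_j=-\sum x_j\cdot(\beta_j-\beta_{j-1})$. Fourier inversion then gives
\[
a_0(\tau)=\int_{\R^d}\prod_{j=1}^mW_{k_j}(x+x_j)\,dx.
\]
Each $a_l$ is a finite combination, with coefficients smooth in $\tau$, of similar integrals involving derivatives of the $W_{k_j}$. We will use two consequences.
\begin{enumerate}
\item[(A1)] On the support of $a_l$, a translate of the polygon has its $j$-th vertex in $\supp W_{k_j}$ for all $j$.
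\item[(A2)] For $t\in\supp\psi$, all derivatives of $a_l$ decay rapidly in $(k_j)$, while those of $\Phi$ and $v_j$ grow at most polynomially.
\end{enumerate}

\begin{lem}\label{lem:sp}
Fix a constructive sequence, and let $b\in C_0^\infty((0,\infty)^m)$. If $\Phi$ has no critical point in $(0,\infty)^m$, then $\int e^{i\Phi/h}b\,d\tau=O(h^\infty)$. Otherwise there are unit vectors $\omega_j$ with $k_j=\mu(\omega_j-\omega_{j-1})$ such that
\[
\int e^{i\Phi/h}b\,d\tau=(2\pi ih)^{p/2}\int t^{p/2}\,b(\tau)\,\delta_E\Big(\sum\tau_j\omega_j\Big)d\tau+O(h^{p/2+1}).
\]
Here $E$ is the span of the $\omega_j$, $p=\dim E$, and $\delta_E$ is the Dirac mass at $0$ in $E$. On the set $\sum\tau_j\omega_j=0$ we have $v_j=\omega_j$.
\end{lem}

\begin{proof}
The first statement is non-stationary phase. Otherwise, let $\omega_j$ be the value of $v_j$ at a critical point. It is a unit vector by \eqref{eq:vj}. The $\omega_j$ differ from the $\sigma_j$ by a common translation. So, with $w=\sum\tau_j\omega_j$, for all $\tau$ we have
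\[
v_j=\omega_j-w/t,\qquad Q_\tau(\sigma)=t-|w|^2/t,\qquad\Phi=|w|^2/(2t).
\]
At the critical point $w=0$ and $t>0$. Hence $w\in E$ and $t$ are part of a linear system of coordinates. Stationary phase in $w$ gives the formula.
\end{proof}

\subsection{The leading term}

We now assume the hypotheses of Theorem \ref{thm:6}. The bound $2/D$ required there implies $2n>d$. The function $B_{n,\mu}$ is continuous, so we can choose $t_0$ and $\psi\in C_0^\infty((t_0,\infty))$ such that
\begin{gather}
t_0>2n\ell-(2\ell-D)\geq(2n-1)\ell,\label{eq:t0}\\
M_0:=\int\psi(2r)(2r)^{(1-d)/2}B_{n,\mu}(r)\,dr\neq0.\notag
\end{gather}

\begin{lem}\label{lem:main}
$\TT(V_\e)=\kappa_{2n}h^{2n-d/2}\big((2\pi ih)^{1/2}M_0+O(h)\big)$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:series}, the terms with $m>2n$ belong to the remainder. Let $m\leq2n$, and consider the integrals in \eqref{eq:word}. By (A2), the estimates below can be summed over $(k_j)$. We proceed in three steps.

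1. \emph{Localization.} Let $\delta>0$ be small, and let $\chi\in C_0^\infty((-2,2))$ equal $1$ on $[-1,1]$. Put $\chi_j=\chi((|v_j|^2-1)/\delta)$. For each $j$, insert
\[
1=\chi_j+(1-\chi_j)\chi(\tau_j/\delta)+(1-\chi_j)(1-\chi(\tau_j/\delta)).
\]
On the support of the third term we have $|\partial_{\tau_j}\Phi|\geq\delta/2$ and $\tau_j\geq\delta$. Integration by parts in $\tau_j$ produces no boundary term, and shows that such pieces are $O(h^\infty)$.

Every other piece is described by the set $J$ of indices at which the second term is chosen. Integrate by parts once in each $\tau_j$, $j\in J$, keeping the boundary terms at $\tau_j=0$. This shows that the piece is $O(h^{|J|})$. Its contribution to $\TT$ is $O(h^{m+|J|-d/2})$, which belongs to the remainder unless $m+|J|\leq2n$.

2. \emph{Only $m=2n$ and $J=\emptyset$ remain.} Consider a point in the support of a piece with $m+|J|\leq2n$. For $j\in J$ we have $\tau_j\leq2\delta$. For $j\notin J$ we have $|v_j|=1+O(\delta)$, so (A1) gives $\tau_j\leq D+O(\delta)$.

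If $j-1,j,j+1\notin J$, then in fact $\tau_j\leq\ell+O(\delta)$. This is clear in case $(a)$. In case $(b)$, all the $v_i$ are parallel to $e_1$. So \eqref{eq:vj} forces the nonzero lattice vectors $k_j$ and $k_{j+1}$ to equal $\pm2\mu e_1$, and the $j$-th side is an axial chord of $\supp W_{2\mu e_1}$.

At most $2|J|$ indices outside $J$ are adjacent to $J$. Hence
\[
t\leq(m-|J|)\ell+2|J|(D-\ell)+O(\delta)=(m+|J|)\ell-2|J|(2\ell-D)+O(\delta).
\]
For $\delta$ small, this contradicts $t>t_0$ and \eqref{eq:t0}, unless $J=\emptyset$ and $m=2n$. In that case $\tau_j\geq t_0-(2n-1)\ell-O(\delta)>0$ for all $j$. Moreover $|k_j|\leq3\mu$, so only finitely many sequences remain.

3. \emph{Stationary phase.} Lemma \ref{lem:sp} now applies, and the $\chi_j$ equal $1$ on the critical set. The terms with $l\geq1$ or $p\geq2$ are $O(h)$. If $p=1$ then, since $k_j\neq0$, the vectors $\omega_j$ alternate between some $\omega$ and $-\omega$. The sequence is then $(k,-k,\dots,k,-k)$ with $k=2\mu\omega$. Conversely, each such sequence with $|k|=2\mu$ has critical points, and $p=1$.

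For this sequence, write the vertices as $x+x_j=x'+u_j\omega$ with $x'\in k^\perp$. Then $\tau_{2i-1}=u_{2i}-u_{2i-1}$ and $\tau_{2i}=u_{2i}-u_{2i+1}$. The measure $\delta_E(\sum\tau_j\omega_j)\,d\tau\,dx$ becomes $du_1\cdots du_{2n}\,dx'$, and
\[
t=2r,\qquad r=\sum_{i=1}^n(u_{2i}-u_{2i-1}).
\]
The constraints $\tau_j>0$ can be dropped. Indeed, on the support of the integrand each $\tau_j$ is at most $\ell$, while their sum exceeds $(2n-1)\ell$. The coefficient of $(2\pi ih)^{1/2}$ is therefore
\[
\int\psi(2r)(2r)^{(1-d)/2}\prod_{i=1}^nW_k(x'+u_{2i-1}\omega)W_{-k}(x'+u_{2i}\omega)\,du\,dx'.
\]
Summing over $|k|=2\mu$ gives $M_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:6}]
Let $A=(2n+4d+6)/((2n-1)\ell)$. If $\gamma(V_\e)\geq A|\ln\e|$, then Lemma \ref{lem:upper} and \eqref{eq:t0} give $|\TT(V_\e)|\leq C\e^{2n+1}$. But Lemma \ref{lem:main} gives $|\TT(V_\e)|\geq c\e^{2n}$. Hence $\gamma(V_\e)<A|\ln\e|$ for all small $\e$.
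\end{proof}

\section{A potential with no limiting rate}\label{sec:5}

Let $d\geq3$, and let $X$ be the closed ball of diameter $D$ centered at $0$. Let $\mathcal C$ be the set of layered $W\in\WW(X)$ with $\ell(W)\leq D/2$. By Lemma \ref{lem:layer}, $A_-\geq2/D$ on $\mathcal C$.

We show that a small perturbation within $\mathcal C$ can nearly halve the gap at one value of $\e$. It consists of a long zigzag of small Bragg mirrors, no two of which face each other along $e_1$. Two much weaker mirrors, tuned to $\e$, close the path.

\begin{lem}\label{lem:zigzag}
Let $W\in\mathcal C$ and $A\in(1/D,2/D]$, and let $\mathcal N$ be a neighborhood of $W$ in $\WW(X)$. For every small $\e$ there is $W'\in\mathcal C\cap\mathcal N$ such that $V'(x)=W'(x,x/\e)$ satisfies $\gamma(V')<A|\ln\e|$.
\end{lem}

\begin{proof}
Choose an integer $M\geq1$ such that $\mathcal N$ contains a $C^{M-1}$-ball around $W$. Then choose $\eta>0$ small and $m>d$ large, so that $t_0=(m-1)(1-\eta)D$ satisfies
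\begin{equation}\label{eq:m}
At_0\geq m+2M+4d+6.
\end{equation}

1. \emph{Construction.} Let $a=(1-\eta)D/2$ and $0<b<\eta D/(2m+2)$. Consider the closed polygon with vertices
\[
x_j=(-1)^ja\,e_1+jb\,e_2,\qquad1\leq j\leq m.
\]
Its perimeter exceeds $t_0$. Let $\omega_j$ be the unit vector from $x_j$ to $x_{j+1}$. For $1<j<m$ we have $\omega_j-\omega_{j-1}=\pm\alpha e_1$, where $\alpha=4a(4a^2+b^2)^{-1/2}$.

Fix an integer $k\geq1$ larger than all the modes of $W$. Put $\mu=k/\alpha$ and $\zeta_j=\mu(\omega_j-\omega_{j-1})$, so that $\zeta_j=\pm ke_1$ for $1<j<m$. Let $\varphi_j\geq0$ be smooth, positive at $x_j$, and supported within distance $b/3$ of $x_j$. For $z=(z_0,\dots,z_m)\in\R^{m+1}$, define
\begin{align*}
W_z={}&z_0W+\sum_{1<j<m}z_j\varphi_j(x)\cos(ky_1)\\
&+\e^M\sum_{j\in\{1,m\}}z_j\varphi_j(x)\cos\Big(ky_1+\frac{(\zeta_j-ke_1)\cdot x}\e\Big).
\end{align*}
No line parallel to $e_1$ meets the supports of two different $\varphi_j$. Hence $W_z\in\mathcal C$. There is a cube $Z$ centered at $(1,0,\dots,0)$, independent of $\e$, such that $W_z\in\mathcal N$ for all $z\in Z$ and all small $\e$.

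The potential $V_z(x)=W_z(x,x/\e)$ equals $z_0V_\e$ plus the $m$ terms $z_j\varphi_j\cos(\zeta_j\cdot x/\e)$, of which the first and the last carry a factor $\e^M$. Lemmas \ref{lem:upper} and \ref{lem:series} apply to it uniformly in $z\in Z$. We use them with $\psi\geq0$ positive at the perimeter of the polygon.

2. \emph{One coefficient of $\TT(V_z)$.} The term of index $m'$ in Lemma \ref{lem:series} is a homogeneous polynomial of degree $m'$ in $z$. So, up to an error $O(h^{m+2M+2-d/2})$, the function $\TT(V_z)$ is a polynomial of degree at most $m+2M+1$. Its coefficient of $z_1\cdots z_m$ is
\[
2^{-m}\kappa_m\,\e^{2M}h^{m-d/2}\,S,
\]
where $S$ is the sum of the integrals $I[\,\cdot\,]$ over all orderings of the functions $\varphi_je^{\pm i\zeta_j\cdot x/\e}$ and all choices of signs.

The derivations of \eqref{eq:word} and Lemma \ref{lem:sp} did not use that the frequencies are integers, so both apply to this finite sum. The destructive terms are $O(h^\infty)$. In the constructive terms $a_0\geq0$. Since the $\varphi_j$ have disjoint supports and the $v_j$ are bounded, (A1) shows that the amplitudes are supported in $(0,\infty)^m$. Lemma \ref{lem:sp} gives
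\[
S=c_1(2\pi ih)^{1/2}+c_2(2\pi ih)+O(h^{3/2}),
\]
where $c_1$ and $c_2$ are sums of nonnegative terms. The polygon of Step 1 is planar, so it has $p=2$, and it contributes a positive term to $c_2$. Therefore $|S|\geq ch$.

3. \emph{Conclusion.} On polynomials of bounded degree, the supremum over $Z$ controls every coefficient. Hence for some $z\in Z$,
\[
|\TT(V_z)|\geq c\,\e^{2M}h^{m+1-d/2}\geq c'\e^{m+2M}.
\]
If $\gamma(V_z)\geq A|\ln\e|$, then Lemma \ref{lem:upper} and \eqref{eq:m} give $|\TT(V_z)|\leq C\e^{m+2M+1}$. This is impossible for small $\e$, so we can take $W'=W_z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:5}]
For each $\Gamma>0$, the conditions $\gamma(V)<\Gamma$ and $\gamma(V)>\Gamma$ are open in $L^\infty(X)$. Indeed, by \eqref{eq:R0} the resonances with $\Im\lambda\geq-\Gamma$ stay in a compact set when $V$ is bounded, and Hurwitz's theorem applies to $\DD_V$.

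Let $\overline{\mathcal C}$ be the closure of $\mathcal C$ in $\WW(X)$. For integers $j>D$, the sets
\begin{align*}
\mathcal O_j^-&=\{W\in\overline{\mathcal C}:\ \gamma(V_\e)<(1/D+1/j)|\ln\e|\ \text{ for some }\e<e^{-j}\},\\
\mathcal O_j^+&=\{W\in\overline{\mathcal C}:\ \gamma(V_\e)>(2/D-1/j)|\ln\e|\ \text{ for some }\e<e^{-j}\}
\end{align*}
are therefore open in $\overline{\mathcal C}$. The first is dense by Lemma \ref{lem:zigzag}. The second contains $\mathcal C$ by Lemma \ref{lem:layer}, so it is dense too. By Baire's theorem, some $W$ belongs to all of them. It satisfies $A_-(W)\leq1/D$ and $A_+(W)\geq2/D$.

We can also require that $W$ fills $X$. For each open ball $U\subset X$ with rational center and radius, the condition that $W$ does not vanish identically on $U\times\Tt^d$ is open. It is also dense in $\overline{\mathcal C}$: add to an element of $\mathcal C$ a small multiple of $\varphi(x)\cos(ky_1)$, where $k$ is a new mode and $\varphi$ has small support in $U$. We include these countably many conditions in the Baire argument. Then \eqref{eq:main} shows that $A_-(W)=1/D$ and $A_+(W)=2/D$.
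\end{proof}

\begin{thebibliography}{DVW}

\bibitem[Ch]{Ch} T. Christiansen, \emph{Schr\"odinger operators with complex-valued potentials and no resonances}, Duke Math. J. 133 (2006).

\bibitem[Cu]{Cu} T. Cunningham, \emph{Distribution of zeros of holomorphic functions and resonances in logarithmic regions for Schr\"odinger operators on Euclidean space}, arXiv:2608.23306.

\bibitem[Dr1]{Dr1} A. Drouot, \emph{Scattering resonances for highly oscillatory potentials}, Ann. Sci. \'Ec. Norm. Sup\'er. 51 (2018), 865--925. Numbering refers to arXiv:1509.04198.

\bibitem[Dr2]{Dr2} A. Drouot, \emph{Resonances for random highly oscillatory potentials}, J. Math. Phys. 59 (2018).

\bibitem[DVW]{DVW} V. Duch\^ene, I. Vuki\'cevi\'c and M. I. Weinstein, \emph{Scattering and localization properties of highly oscillatory potentials}, Comm. Pure Appl. Math. 67 (2014).

\bibitem[DZ]{DZ} S. Dyatlov and M. Zworski, \emph{Mathematical theory of scattering resonances}, Grad. Stud. Math. 200, AMS, 2019.

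\bibitem[Ga]{Ga} J. Galkowski, \emph{A quantitative Vainberg method for black box scattering}, Comm. Math. Phys. 349 (2017).

\bibitem[GS]{GS} J. Galkowski and H. Smith, \emph{Restriction bounds for the free resolvent and resonances in lossy scattering}, arXiv:1401.6243.

\bibitem[GaW]{GaW} O. Gannot and J. Wunsch, \emph{Resonance-free regions for diffractive trapping by conormal potentials}, arXiv:1809.03012.

\bibitem[GoW]{GoW} S. E. Golowich and M. I. Weinstein, \emph{Scattering resonances of microstructures and homogenization theory}, Multiscale Model. Simul. 3 (2005).

\bibitem[HW]{HW} L. Hillairet and J. Wunsch, \emph{On resonances generated by conic diffraction}, Ann. Inst. Fourier 70 (2020), 1715--1752.

\bibitem[LP]{LP} P. D. Lax and R. S. Phillips, \emph{Decaying modes for the wave equation in the exterior of an obstacle}, Comm. Pure Appl. Math. 22 (1969).

\bibitem[Ro]{Ro} M. Rouleux, \emph{Resonances for a semi-classical Schr\"odinger operator near a non trapping energy level}, Publ. Res. Inst. Math. Sci. 34 (1998), 487--523.

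\bibitem[Si]{Si} B. Simon, \emph{Trace ideals and their applications}, second edition, AMS, 2005.

\bibitem[Sj]{Sj} J. Sj\"ostrand, \emph{Weyl law for semi-classical resonances with randomly perturbed potentials}, M\'em. Soc. Math. Fr. 136 (2014).

\bibitem[SZ]{SZ} J. Sj\"ostrand and M. Zworski, \emph{Lower bounds on the number of scattering poles, II}, J. Funct. Anal. 123 (1994).

\bibitem[Va]{Va} A. Vasy, \emph{Scattering poles for negative potentials}, Comm. Partial Differential Equations 22 (1997).

\end{thebibliography}

\end{document}
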